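\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array,hyperref}
\usepackage[margin=27mm]{geometry}

\newcommand{\e}{\epsilon}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PO}{{\rm P}\Omega}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title[A short proof of the Burness--Wang bound]{A short proof of the Burness--Wang bound for irreducible subgroups of finite classical groups}
\author{Claude}
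\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Wang have listed the maximal subgroups of order at least $q^n$ in Aschbacher's collection $\mathcal{S}$ of an $n$-dimensional classical group over $\F_q$. We give a shorter proof, in which two uniform inequalities replace the analysis of the individual families of simple groups. The classification of maximal subgroups in dimensions $13$ to $17$ is not needed. We also correct the statement: the subgroup $\UU_5(2)$ of $\PSp_{10}(5)$ has to be added to the list.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $G_0$ is a finite simple classical group over $\F_q$, where $q=p^f$ and $p$ is prime, and $G_0\leqs G\leqs\Aut(G_0)$. We write $V$ for the natural module and $n$ for its dimension.

Aschbacher \cite{asch} showed that a core-free maximal subgroup $H$ of $G$ either preserves a geometric structure on $V$, or lies in a collection $\mathcal{S}$ of absolutely irreducible almost simple groups. The geometric subgroups are described in \cite{KL}. The members of $\mathcal{S}$ are known for $n\leqs 12$ by work of Bray, Holt and Roney-Dougal \cite{BHR}, and the theses of Schr\"oder \cite{Schroder} and Rogers \cite{Rogers} treat the range $13\leqs n\leqs 17$. There is no such list in general, so applications often rely on a bound for $|H|$.

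Liebeck \cite{L85} proved that, with explicit exceptions, $|H|<q^{2n+4}$ for $H\in\mathcal{S}$, the exponent being doubled for unitary groups. Burness, Guralnick and Saxl \cite[Theorem 2.10]{BGS} removed the doubling. Recently, Burness and Wang \cite[Theorem 1]{BW} lowered the bound to $q^n$, and their result is used in the study of flag-transitive generalised quadrangles in \cite{BFL}. Our purpose is to give a simpler proof of their theorem, in the following corrected form.

\begin{theorem}\label{t:main}
Suppose that $H\in\mathcal{S}$ is a maximal subgroup of $G$, and write $H_0$ for the socle of $H\cap G_0$. Then at least one of the following is true:
\begin{itemize}
\item[(i)] $q=p$, $H_0$ is alternating and $V$ is its fully deleted permutation module.
\item[(ii)] $(G_0,H_0)$ appears in Table \ref{tab:1} or Table \ref{tab:2}.
\item[(iii)] $|H|<q^n$.
\end{itemize}
\end{theorem}

\begin{remk}\label{r:main}
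\mbox{}
\begin{itemize}
\item[(a)] The tables are those of \cite{BW}, rearranged, with all signs and side conditions retained. The one addition is
\begin{equation}\label{e:new}
(G_0,H_0)=(\PSp_{10}(5),\UU_5(2)),
\end{equation}
for which $|H_0|=13685760>9765625=5^{10}$. The theorem is false without it (see Remark \ref{r:new}). As in \cite{BW}, it is not asserted that every entry yields a maximal subgroup.

\item[(b)] We keep the conventions of \cite{BW}. Thus $n\geqs 2,3,4,7$ in the linear, unitary, symplectic and orthogonal cases respectively, and $\LL_2(5)$, $\LL_2(7)$, $\Sp_4(2)'$, $\PSp_4(3)$ are replaced as socles of $G$ by $\LL_2(4)$, $\LL_3(2)$, $\LL_2(9)$, $\UU_4(2)$. When $G_0=\PO_8^+(q)$, part (i) is read up to triality.

\item[(c)] A star in Table \ref{tab:1} signals a condition on $G$. We have $G=G_0.2$ for $\LL_2(9)$, $\LL_4(13)$, $\PSp_4(5)$ and $\UU_{14}(5)$. The extension is by a field automorphism in the first case, and by a graph automorphism of symplectic type in the second. For $\PO_8^+(11)$ we have $G\ne G_0$, and for $\PO_8^+(13)$ we have $G=G_0.S_3$.

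\item[(d)] In Table \ref{tab:2}, $\l$ is the highest weight of $V$ up to automorphisms of $H_0$, and $\eta=\pm$. The last column gives the type of $G_0$, with ${\rm S}$ for symplectic and ${\rm O}$ for orthogonal.
\end{itemize}
\end{remk}

\begin{table}
\footnotesize
\[
\begin{array}{ll|ll}\hline
H_0 & G_0 & H_0 & G_0\\ \hline
A_5 & \LL_2(9)^* & \Sp_6(2) & \O_7(3),\ \O_7(5),\ \O_7(7)\\
A_6 & \LL_3(4),\ \UU_3(5),\ \PSp_4(5)^* & \PSp_6(3) & \UU_{13}(2),\ \UU_{13}(5),\ \UU_{14}(5)^*\\
A_7 & \UU_3(5),\ \LL_4(2),\ \UU_4(3),\ \UU_4(5),\ \PSp_4(7) & \PSp_8(3) & \UU_{40}(2)\\
A_{11} & \UU_{16}(2) & \O_7(3) & \UU_{27}(2)\\
A_{12} & \LL_{16}(3) & \O_8^+(2) & \PO_8^+(q),\ q=3,5,7,11^*,13^*\\
\LL_2(7) & \UU_3(3),\ \UU_3(5) & G_2(3) & \O_{14}^-(2)\\
\LL_2(11) & \UU_5(2),\ \LL_5(3) & G_2(4) & \PSp_{12}(5)\\
\LL_2(13) & \PSp_6(3) & {\rm M}_{11} & \LL_5(3)\\
\LL_2(17) & \Sp_8(2) & {\rm M}_{12} & \LL_6(3),\ \LL_{10}(3),\ \O_{10}^-(2)\\
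\LL_2(19) & \UU_9(2) & {\rm M}_{22} & \UU_6(2),\ \LL_{10}(2),\ \UU_{10}(3)\\
\LL_2(23) & \LL_{11}(2) & {\rm M}_{24} & \LL_{11}(2)\\
\LL_2(25) & \Sp_{12}(2) & {\rm J}_2 & \PSp_6(5),\ \PSp_6(9)\\
\LL_3(3) & \O_{12}^-(2) & {\rm J}_3 & \UU_9(2)\\
\LL_3(4) & \UU_4(3),\ \UU_6(5) & {\rm HS} & \Sp_{20}(2)\\
\UU_3(3) & \Sp_6(2) & {\rm McL} & \O_{22}^+(2)\\
\UU_4(2) & \UU_4(5),\ \LL_4(7),\ \UU_4(11),\ \LL_4(13)^*, & {\rm Suz} & \UU_{12}(2),\ \PSp_{12}(3),\\
 & \UU_5(5),\ \LL_5(7) & & \UU_{12}(5),\ \LL_{12}(7)\\
\UU_4(3) & \UU_6(2),\ \UU_6(5),\ \LL_6(7),\ \UU_6(11), & {\rm Ru} & \O_{28}^-(2)\\
 & \LL_6(13),\ \O_{20}^+(2) & {\rm Co}_3 & \Sp_{22}(2),\ \PO_{22}^+(3)\\
\UU_5(2) & \PSp_{10}(3),\ \PSp_{10}(5) & {\rm Co}_2 & \O_{22}^+(2),\ \O_{23}(3)\\
\UU_6(2) & \O_{21}(3) & {\rm Co}_1 & \PO_{24}^+(q),\ q=2,3,5\\
\PSp_4(7) & \LL_{24}(2) & {\rm Fi}_{22} & \UU_{27}(2)\\ \hline
\end{array}
\]
\caption{The individual exceptions in Theorem \ref{t:main}}\label{tab:1}
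\end{table}

\begin{table}
\footnotesize
\[
\begin{array}{lllll}\hline
H_0 & \l & n & \text{Conditions} & G_0\\ \hline
\LL_d(q^2) & \l_1+q\l_1 & d^2 & d\geqs3 & \LL\\
 & \l_1+q\l_{d-1} & d^2 & d\geqs3 & \UU\\
\LL_2(q^3) & (1+q+q^2)\l_1 & 8 & p\geqs3 & {\rm S}\\
\PSp_d(q^2) & (1+q)\l_1 & d^2 & d\geqs4,\ (d,p)\ne(4,2) & {\rm O}\\
\LL_d^\eta(q) & \l_2 & d(d-1)/2 & d\geqs5 & \LL^\eta\\
 & 2\l_1 & d(d+1)/2 & d\geqs3,\ p\geqs3 & \LL^\eta\\
 & \l_3 & 35,\ 56 & d=7,8 & \LL^\eta\\
 & \l_3 & 20 & d=6 & {\rm O}^+\text{ if }p=2,\text{ else S}\\
 & \l_1+\l_{d-1} & d^2-c(d) & d\geqs3 & {\rm S}\text{ if }p=2,\ d\equiv2\ (4),\text{ else O}\\
\PSp_d(q) & \l_2 & d(d-1)/2-c(d/2) & d\geqs6 & {\rm S}\text{ if }p=2,\ d\equiv4\ (8),\text{ else O}\\
 & 2\l_1 & d(d+1)/2 & d\geqs4,\ p\geqs3 & {\rm O}\\
 & \l_3 & 14 & d=6,\ p\geqs3 & {\rm S}\\
 & \l_{d/2} & 2^{d/2} & d=6,8,12,\ p=2 & {\rm O}^+\\
\O_d(q) & \l_2 & d(d-1)/2 & d\geqs7,\ |G:G_0|>2 & {\rm O}\\
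\ (dq\text{ odd}) & \l_{(d-1)/2} & 2^{(d-1)/2} & d=7,9,13 & {\rm S}\text{ if }d=13,\text{ else O}^+\\
\PO_d^\eta(q) & \l_2 & d(d-1)/2 & d\geqs8,\ p\geqs3 & {\rm O}\\
 & \l_{d/2-1} & 2^{d/2-1} & d=10,14 & \LL^\eta\\
\PO_{12}^+(q) & \l_5 & 32 & & {\rm O}^+\text{ if }p=2,\text{ else S}\\
\PO_8^-(q^{1/2}) & \l_3 & 8 & & {\rm O}^+\\
{}^3D_4(q^{1/3}) & \l_1 & 8 & & {\rm O}^+\\
{}^3D_4(q) & \l_2 & 28 & p\geqs3 & {\rm O}\\
{}^2B_2(q) & \l_1 & 4 & p=2,\ f\geqs3\text{ odd} & {\rm S}\\
G_2(q) & \l_1 & 7-\delta_{2,p} & & {\rm S}\text{ if }p=2,\text{ else O}\\
 & \l_2 & 14 & p\geqs5 & {\rm O}^\e,\ q\equiv\e\ (3)\\
F_4(q) & \l_4 & 26-\delta_{3,p} & & {\rm O}\\
 & \l_1 & 52 & p\geqs3 & {\rm O}\\
E_6^\eta(q) & \l_1 & 27 & & \LL^\eta\\
 & \l_2 & 78-\delta_{3,p} & & {\rm O}\\
E_7(q) & \l_7 & 56 & & {\rm O}^+\text{ if }p=2,\text{ else S}\\
 & \l_1 & 133-\delta_{2,p} & & {\rm S}\text{ if }p=2,\text{ else O}\\
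E_8(q) & \l_8 & 248 & & {\rm O}\\ \hline
\end{array}
\]
\caption{The families in Theorem \ref{t:main}; here $c(m)=2$ if $p\mid m$, and $c(m)=1$ otherwise}\label{tab:2}
\end{table}

For $n\leqs12$ the theorem is read from \cite{BHR}. For larger $n$ we follow \cite{L85,BW} in asking whether $H_0$ belongs to $\Lie(p)$, the set of simple groups isomorphic to a group of Lie type in characteristic $p$. The argument is shortened in three ways.

First, suppose $H_0\notin\Lie(p)$. In \cite{BW}, the bounds of Landazuri and Seitz \cite{LaSe} are solved family by family, and each surviving group is then examined. We only prove that $n\leqs250$, for which one crude estimate suffices. The tables of Hiss and Malle \cite{HM,HM2} are then consulted once. This is done in Section \ref{s:notlie}.

Second, the case $H_0\in\Lie(p)$ occupies nine propositions in \cite{BW}, with separate descriptions of the field of definition for the twisted types. We use only the fact that the \emph{dimensions} of the Steinberg tensor factors of $V$ form a periodic sequence. Dimensions are unaffected by duality and by graph automorphisms, so the single inequality \eqref{e:key} covers all $H_0$ and all $G_0$. Apart from two families of tensor products, it leaves only the modules whose dimension is at most that of the algebraic group. This is the subject of Section \ref{s:liep}.

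Third, for $n\geqs13$ one overgroup lemma removes every non-maximal candidate that has to be removed. In particular, we make no use of \cite{Rogers,Schroder}.

The comparison of group orders with degree bounds is Liebeck's method \cite{L85}, and periodicity is the idea behind \cite[Proposition 5.4.6]{KL}. The overgroup lemma is a standard argument of the kind used in \cite[Chapter 6]{BHR}, and most of the overgroups in Section \ref{s:liep} are pointed out in \cite{BW}. Like the original proof, ours depends on the classification of finite simple groups and on the tables in \cite{BHR,HM,HM2,Lubeck}. The entries of these tables, and the character data from \cite{Atlas,ABC}, are quoted from memory and have not been checked by machine. The outcome agrees with the independent reading in \cite{BW}, except for \eqref{e:new}.

\medskip
\noindent\textbf{Notation.} Simple groups are named as in \cite{KL}, with $\LL^+=\LL$ and $\LL^-=\UU$. Fundamental weights $\l_i$ carry the Bourbaki labelling. We write $k$ for the algebraic closure of $\F_p$, $\log$ for the binary logarithm and $\delta_{a,b}$ for the Kronecker delta.

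\section{The collection $\mathcal{S}$}\label{s:prel}

Put $u=2$ if $G_0$ is unitary and $u=1$ otherwise, so that $V$ is a vector space over $\F_{q^u}$. We use the definition from \cite[p.3]{KL}.

\begin{defn}\label{d:S}
A core-free maximal subgroup $H$ of $G$ lies in $\mathcal{S}$ if its socle $H_0$ is nonabelian simple, $H_0\not\cong G_0$, and the action on $V$ of a covering group $L$ of $H_0$ has these properties:
\begin{itemize}
\item[(i)] It is absolutely irreducible and cannot be written over a proper subfield of $\F_{q^u}$.
\item[(ii)] $G_0$ is orthogonal if $L$ fixes a nondegenerate quadratic form, symplectic if $L$ fixes a nondegenerate alternating form but no such quadratic form, unitary if $L$ fixes a nondegenerate hermitian form, and linear otherwise.
\end{itemize}
\end{defn}

For $G_0=\Sp_4(2^f)$ and $\PO_8^+(q)$, the collection $\mathcal{S}$ is defined in \cite[Section 2]{BW} by selecting rows of \cite[Tables 8.14, 8.50]{BHR}. The socles are ${}^2B_2(q)$ in the first case. In the second they are $\O_7(q)$, $\Sp_6(q)$, $\LL_3^\pm(q)$, $\PO_8^-(q^{1/2})$, ${}^3D_4(q^{1/3})$, $\O_8^+(2)$, together with $A_9$ for $q=2$ and $A_{10}$, ${}^2B_2(8)$ for $q=5$.

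\begin{prop}\label{p:small}
Theorem \ref{t:main} is true for $n\leqs12$.
\end{prop}

\begin{proof}
The tables in \cite[Chapter 8]{BHR} give each $H\cap G_0$, the values of $q$ for which it occurs, and the stabiliser of its class in ${\rm Out}(G_0)$. So they give $|H|=|H\cap G_0||G:G_0|$, which we compare with $q^n$, ignoring the fully deleted permutation modules.

The defining characteristic families are those in Table \ref{tab:2}, together with $\LL_2(q)$ for $n\geqs4$, $\LL_2(q^2)$ for $n=9$, $\LL_3^\pm(q)$ for $n=10$ and $\PSp_4(q)$ for $n=12$. In these last cases $|\Aut(H_0)|<q^n$. In every other row $H_0$ is a fixed group, so the inequality $|H|\geqs q^n$ bounds $q$, and we obtain the entries of Table \ref{tab:1} with $n\leqs 12$. The starred entries have $|H\cap G_0|<q^n$, and the class stabiliser gives the condition on $G$. The pairs $(\UU_3(11),A_6)$, $(\LL_6(7),\LL_3(4))$ and $(\UU_6(17),\UU_4(3))$ satisfy $|\Aut(H_0)|\geqs q^n$, but they drop out because $|H:H_0|\leqs2$, $4$ and $4$ respectively.
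\end{proof}

\begin{rem}\label{r:new}
The subgroups with socle $\UU_5(2)$ in $\PSp_{10}(p)$, for $p$ odd, appear in \cite[Table 8.65]{BHR}; see also \cite[Section 2.1]{BW2}. The value $q=5$ is overlooked in Case 3 of the proof of \cite[Proposition 3.4]{BW}.

One can see without \cite{BHR} that a correction is needed. The character of degree $10$ of $\UU_5(2)$ is rational, of symplectic type and of $5$-defect zero, so $\UU_5(2)$ is an irreducible subgroup of $\PSp_{10}(5)$. It lies in no geometric subgroup, since the nonabelian composition factors of the irreducible ones have projective degree at most $5$ in characteristic $5$. A maximal overgroup therefore belongs to $\mathcal{S}$ and has order greater than $5^{10}$. But neither Theorem \ref{t:main}(i) nor the tables in \cite{BW} allow $G_0=\PSp_{10}(5)$.
\end{rem}

\emph{From now on, $H\in\mathcal{S}$ and $n\geqs13$.} We extend scalars to $k$ when convenient, without changing notation. The \emph{Galois twist} $V^{(p^j)}$ is obtained by raising matrix entries to the power $p^j$.

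\begin{lem}\label{l:field}
We have $V^{(p^j)}\cong V$ or $V^*$ if and only if $f$ divides $j$. Moreover, $G_0$ is unitary if and only if $V^{(q)}\not\cong V$.
\end{lem}

\begin{proof}
The integers $j$ in question form a group $J$. An absolutely irreducible module in characteristic $p$ can be written over the field generated by its traces. So those $j$ with $V^{(p^j)}\cong V$ form the subgroup $uf\mathbb{Z}$, which has index at most $2$ in $J$. If $u=2$, the hermitian form gives $V^{(q)}\cong V^*$ and thus $J=f\mathbb{Z}$. If $u=1$ and the index is $2$, then $V^{(\sqrt q)}\cong V^*$. This gives an invariant hermitian form \cite[Lemma 2.10.15]{KL}, which is not allowed.
\end{proof}

Let $K$ be a simple group with $H_0\leqs K<G_0$. Call an automorphism of $K$ \emph{admissible} if it takes $V$, as a module for the full covering group of $K$, to a Galois twist of $V$ or $V^*$.

\begin{lem}\label{l:over}
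The centraliser of $H_0$ in $\Aut(G_0)$ is trivial. Furthermore, there is no simple group $K$ with $H_0<K<G_0$ such that every admissible automorphism of $H_0$ extends to an admissible automorphism of $K$.
\end{lem}

\begin{proof}
As $n\geqs13$, the automorphisms of $G_0$ are induced by the semilinear similarities of $V$ and, in the linear case, the semilinear bijections $V\to V^*$. Outside the linear case, $V^*$ is a Galois twist of $V$ and the invariant form is unique up to scalars. Hence an automorphism of $K$ is admissible precisely when it is induced by an element of $\Aut(G_0)$.

Since $L$ is perfect, an element centralising $H_0$ gives an isomorphism from a Galois twist of $V$ to $V$ or, in the linear case, to $V^*$. The second option would make $V$ self-dual, by Lemma \ref{l:field}, so it does not occur. In the first, the map is linear by Definition \ref{d:S}(i), and hence scalar.

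Now suppose $K$ exists. Each $h\in H$ agrees on $H_0$ with an element of $\Aut(G_0)$ normalising $K$, and so equals that element. Then $H<HK\leqs N_G(K)<G$, contrary to maximality.
\end{proof}

Finally, we fix notation for a group $H_0$ of Lie type, in any characteristic, other than
\begin{equation}\label{e:four}
\Sp_4(2)',\quad {}^2G_2(3)',\quad G_2(2)',\quad {}^2F_4(2)'.
\end{equation}
Write $H_0=X_\sigma/Z(X_\sigma)$, where $X$ is a simply connected simple algebraic group of rank $r$ and $\sigma$ is a Steinberg endomorphism. We regard $B_2$ as $C_2$, $D_3$ as $A_3$, and $B_r$ as $C_r$ in characteristic $2$. Let $t$ be the field parameter in the usual name of $H_0$, and let $e$ be the degree of $\F_t$ over its prime field. Set $D=\dim X+1$, except that $D=31$ if $X=D_4$.

The group of inner-diagonal automorphisms has order $|X_\sigma|<t^{\dim X}$. Its index in $\Aut(H_0)$ is at most $2e\leqs t$, or at most $6e\leqs t^3$ if $X=D_4$ (see \cite[Tables 5.1.A, 5.1.B]{KL}). Thus
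\begin{equation}\label{e:aut}
|\Aut(H_0)|<t^D.
\end{equation}

\section{Proof of Theorem \ref{t:main}: $H_0\notin\Lie(p)$}\label{s:notlie}

\begin{thm}\label{t:nondef}
Suppose that $H_0\notin\Lie(p)$, $n\geqs13$ and $|H|\geqs q^n$. If $V$ is not the fully deleted permutation module of an alternating group, then $(G_0,H_0)$ is in Table \ref{tab:1}.
\end{thm}

The excluded module is written over $\F_p$, so it gives Theorem \ref{t:main}(i). We assume the hypotheses of Theorem \ref{t:nondef} throughout this section.

\begin{prop}\label{p:250}
We have $n\leqs250$.
\end{prop}

\begin{proof}
Otherwise $|\Aut(H_0)|\geqs2^n>2^{250}$. So $H_0$ is not sporadic, nor one of the small groups in \eqref{e:four} or among the exceptions in \cite[Table 5.3.A]{KL}.

Suppose $H_0=A_d$. Then $d\log d>n$, and so $d>40$. By James \cite[Theorem 7]{James}, an irreducible $kS_d$-module of dimension less than $d(d-5)/2$ restricts to the trivial or the fully deleted permutation module of $A_d$. By Wagner \cite{Wagner}, a faithful irreducible module for $2.A_d$ has dimension at least $2^{\lfloor(d-s-1)/2\rfloor}$, where $s\leqs\log(d+1)$ is the binary digit sum of $d$. In either case $n\geqs d(d-5)/4>d\log d$, a contradiction.

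So $H_0$ is of Lie type. The Landazuri--Seitz bounds \cite[Table 5.3.A]{KL} imply that
\[
2n+1\geqs t^r\ \text{ if $H_0$ is classical},\qquad 2n+1\geqs t^{D/15}\ \text{ if $H_0$ is exceptional}.
\]
Put $x=\log(2n+1)>8.9$. For a classical group we have $D\leqs2r(r+1)$ and $r\leqs x$, so $D\log t\leqs2x(x+1)$. For an exceptional group, $D\log t\leqs15x<2x(x+1)$. Now \eqref{e:aut} gives $n<2x(x+1)$, that is, $2^x<(2x+1)^2$. This is false for $x>8.9$.
\end{proof}

Hiss and Malle list the absolutely irreducible representations of degree at most $250$ of all quasisimple groups outside defining characteristic, with their indicators and character fields. The list is \cite[Table 2]{HM2}, supplemented by \cite[Table 2]{HM} for the groups $\LL_2(t)$ and the permutation modules. We retain the entries that satisfy our hypotheses on $H_0$ and $V$ and the inequality
\[
13\leqs n\leqs\log_p|\Aut(H_0)|.
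\]
They are shown in Table \ref{tab:3}, where the field of the Brauer character is generated by the square roots of the listed integers $a$. Some near misses are $(H_0,n,p)=(\LL_2(31),15,2)$, $(\UU_3(5),20,2)$, $({\rm J}_2,13,3)$ and $(A_{11},16,3)$.

The last column comes from Lemma \ref{l:field}. Passing from $V$ to $V^{(p)}$ multiplies $\sqrt a$ by the Kronecker symbol $(a/p)$, while passing to $V^*$ multiplies it by the sign of $a$. This determines $q$ and separates the linear and unitary cases. For self-dual modules, the indicator gives the type of form.

\begin{table}
\footnotesize
\[
\begin{array}{lllll|lllll}\hline
L & n & p & a & G_0 & L & n & p & a & G_0\\ \hline
\LL_2(29) & 14 & 2 & 29 & q=4 & 2.A_{12} & 16 & 3 & -2,-5,-11,-35 & \LL_{16}(3)\\
3.{\rm J}_3 & 18 & 2 & -3,5 & q=4 & {\rm HS} & 20 & 2 & & \Sp_{20}(2)\\
A_{13} & 32 & 2 & 13 & q=4 & \UU_4(3) & 20 & 2 & & \O_{20}^\e(2)\\
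\PSp_4(5) & 13 & 3 & 5 & q=9 & \UU_6(2) & 21 & 3 & & \O_{21}(3)\\ \cline{1-5}
\LL_2(27) & 13 & 2 & -3 & \UU_{13}(2) & {\rm McL},\,{\rm Co}_2 & 22 & 2 & & \O_{22}^\e(2)\\
3_1.\UU_4(3) & 15 & 2 & -3 & \UU_{15}(2) & {\rm Co}_3 & 22 & 2 & & \Sp_{22}(2)\\
3.{\rm M}_{22} & 15 & 2 & -3,-11 & \UU_{15}(2) & {\rm Co}_3 & 22 & 3 & & \PO_{22}^\e(3)\\
A_{10} & 16 & 2 & & \O_{16}^\e(2) & {\rm Co}_2 & 23 & 3 & & \O_{23}(3)\\
A_{12} & 16 & 2 & -3,-11,-35 & \UU_{16}(2) & 2.{\rm Co}_1 & 24 & 2,3,5 & & \PO_{24}^\e(p)\\
{\rm M}_{12} & 16 & 2 & -11 & \UU_{16}(2) & \PSp_4(7) & 24 & 2 & -7 & \LL_{24}(2)\\ \cline{1-5}
\PSp_6(3) & 13 & 2,5 & -3 & \UU_{13}(p) & 3.\O_7(3) & 27 & 2 & -3 & \UU_{27}(2)\\
\Sp_6(3) & 14 & 5 & -3 & \UU_{14}(5) & 3.{\rm Fi}_{22} & 27 & 2 & -3,-11 & \UU_{27}(2)\\
G_2(3) & 14 & 2 & & \O_{14}^\e(2) & {\rm Ru} & 28 & 2 & & \O_{28}^\e(2)\\
A_{11} & 16 & 2 & -11 & \UU_{16}(2) & \PSp_8(3) & 40 & 2 & -3 & \UU_{40}(2)\\ \hline
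\end{array}
\]
\caption{The candidates with $H_0\notin\Lie(p)$ and $n\geqs13$}\label{tab:3}
\end{table}

\begin{proof}[Proof of Theorem \ref{t:nondef}]
The first four entries of Table \ref{tab:3} have $q=p^2$ and $|\Aut(H_0)|<q^n$. We eliminate the next six, and then check the signs and conditions for the rest.

\medskip\noindent\emph{Step 1. Overgroups.} Consider the following inclusions \cite{Atlas}, and let $K$ be the socle of the larger group:
\[
\begin{array}{ll}
\LL_2(27).6<\PSp_6(3).2 & \text{on a Weil module of degree }13,\\
\UU_4(3).2^2,\ {\rm M}_{22}.2<\UU_6(2).2 & \text{on the exterior square, of degree }15,\\
S_{10}<\Sp_8(2) & \text{on the spin module, of degree }16,\\
S_{12},\ {\rm M}_{12}.2<{\rm O}_{10}^-(2) & \text{on a half-spin module, of degree }16.
\end{array}
\]
Each module is irreducible for $L$, as one sees from the smaller $2$-modular degrees \cite{ABC}. For $\LL_2(27)$ the only smaller degree is $1$. For the two triple covers the only smaller faithful degree is $6$, which does not divide $15$. For $A_{10}$, a $3$-cycle has fixed vectors in degrees $1$ and $8$, but none on the spin module. For ${\rm M}_{12}<A_{12}$, an element of order $11$ has rational character value in degrees $1$ and $10$, but not on a half-spin module.

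In each case $L$ has only one faithful irreducible module of degree $n$ up to duality, so we may take the restriction to be $V$. The module for $K$ is orthogonal over $\F_2$ in the third line and unitary over $\F_4$ in the others, so $K<G_0$. Every automorphism of $K$ fixes or dualises $V$. The groups on the left are the full automorphism groups, except that $\UU_4(3).2^2$ is the subgroup preserving the cover $3_1.\UU_4(3)$. They therefore contain all admissible automorphisms of $H_0$, and Lemma \ref{l:over} excludes these six entries.

\medskip\noindent\emph{Step 2. Signs.} Suppose $g\in{\rm O}_{2m}^\e(q)$ fixes no nonzero vector and has order a power of a prime $s\nmid2q$. Then $g$ permutes the $q^{m-1}(q^m-\e)$ vectors of norm $1$ without fixed points, so
\[
\e\equiv q^m\pmod s.
\]
(This is a simple case of orthogonal stability \cite{NP}; the elements of orders $9$, $23$ and $29$ and the treatment of ${\rm McL}$ below have counterparts in \cite{BW}.) The character values \cite{Atlas} supply such an element of order $9$ in $G_2(3)$ and $\UU_4(3)$, of order $23$ in ${\rm Co}_2$ and ${\rm Co}_3$, of order $13$ in $2.{\rm Co}_1$, and of order $29$ in ${\rm Ru}$. We get $\e=-$ for $G_2(3)$ and ${\rm Ru}$, and $\e=+$ for the others. The module for ${\rm McL}$ is its unique nontrivial one of least degree. It is therefore the restriction of the module for ${\rm Co}_2$, and again $\e=+$.

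\medskip\noindent\emph{Step 3. The group $\UU_{14}(5)$.} Here $|H_0|<5^{14}$, so $H=H_0.2$. The outer automorphism interchanges the two Weil modules of degree $14$, so $H\cap G_0=H_0$ and $G=G_0.2$.

\medskip
All the remaining entries are now as stated in Table \ref{tab:1}.
\end{proof}

\section{Proof of Theorem \ref{t:main}: $H_0\in\Lie(p)$}\label{s:liep}

\begin{thm}\label{t:def}
If $H_0\in\Lie(p)$, $n\geqs13$ and $|H|\geqs q^n$, then $(G_0,H_0)$ is in Table \ref{tab:2}.
\end{thm}

Assume these hypotheses. The groups in \eqref{e:four} do not occur. Indeed, their automorphism groups have orders less than $2^{13}$, $2^{13}$, $2^{14}$ and $2^{26}$, while $n\geqs14$ for $G_2(2)'$ and $n\geqs26$ for ${}^2F_4(2)'$ \cite{ABC}. For all other $H_0$, the exceptional part of the Schur multiplier is a $p$-group \cite[Theorem 5.1.4]{KL}, so we may take $L=X_\sigma$. We are free to twist $V$ by an automorphism of $L$, and in particular to replace it by a Galois twist.

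Let $M(\mu)$ be the irreducible $kX$-module of highest weight $\mu$. Steinberg's tensor product theorem \cite{St63} (see also \cite[Section 5.4]{KL}) gives a unique factorisation of $kL$-modules
\[
V\cong V_0\otimes V_1^{(p)}\otimes\cdots\otimes V_{e-1}^{(p^{e-1})},
\]
where each $V_j$ is irreducible with $p$-restricted highest weight. For Suzuki and Ree groups, these weights are required to be supported on the short simple roots. We also have $M(\mu)^{(t)}\cong M(\tau\mu)$ as $kL$-modules, where $\tau$ is the diagram symmetry associated with $\sigma$. It is the identity for untwisted, Suzuki and Ree groups.

\begin{prop}\label{p:key}
Up to an automorphism of $L$, one of the following holds:
\begin{itemize}
\item[(a)] $V=M(\l)$ is $p$-restricted, $n<D$ and $e$ divides $f$.
\item[(b)] $L={\rm SL}_d(q^2)$ or $\Sp_d(q^2)$ with $d\geqs4$, and $V=W\otimes W^{(q)}$ or $W\otimes(W^*)^{(q)}$, where $W$ is the natural module.
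\end{itemize}
\end{prop}

\begin{proof}
Regard $j\mapsto\dim V_j$ as a function on $\mathbb{Z}/e\mathbb{Z}$. Passing to $V^{(p)}$ shifts this function by $1$, and passing to $V^*$ leaves it unchanged. By Lemma \ref{l:field}, it is invariant under the shift by $f$.

Let $i$ be the order of $f$ in $\mathbb{Z}/e\mathbb{Z}$. Then the number $s$ of nontrivial factors $V_j$ is a positive multiple of $i$. Also $e$ divides $if$, so \eqref{e:aut} gives $q^n\leqs|H|<t^D\leqs q^{iD}$. Let $\ell$ be the least dimension of a nontrivial irreducible $kX$-module. Since $\dim X\leqs\dim{\rm SL}_\ell$, and $31\leqs8^2$ for $D_4$, we have $D\leqs\ell^2$. Therefore
\begin{equation}\label{e:key}
\ell^{\,i}\leqs\ell^{\,s}\leqs n<iD\leqs i\ell^2.
\end{equation}
If $i=1$, then $s=1$ and (a) holds. If $i\geqs3$, then $(i,\ell)=(3,2)$ and $n<12$, a contradiction.

So let $i=2$. Then $s=2$, and the two factors have a common dimension $b$ with $b^2=n<2D$. The values of $\ell$ in \cite[Table 5.4.C]{KL} give $2D\leqs\ell^2$ for orthogonal and exceptional $X$. Hence $X={\rm SL}_d$ and $b<\sqrt2\,d$, or $X=\Sp_d$ and $b<d+1$. Here $d\geqs3$ because $n\geqs13$. For ${\rm SL}_d$, a nontrivial restricted module other than the natural module and its dual has dimension at least $\max\{6,d(d-1)/2\}\geqs3d/2$ \cite{Lubeck}. Thus $b=d\geqs4$ in both cases, and each factor is natural up to a graph automorphism.

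Since $e$ is even, $L$ is not a Suzuki group. We have $V^{(t)}\cong V$ or $V^*$, so $f$ divides $e$ and $t=q^2$. We may now write
\[
V\cong W\otimes Y^{(q)},\qquad V^{(q)}\cong Y^{(t)}\otimes W^{(q)}.
\]
The second module is $V$ or $V^*$. Comparing second factors gives $Y\cong W$ or $W^*$ respectively. Comparing first factors then gives $W^{(t)}\cong W$. So $L$ is not unitary, and (b) holds.
\end{proof}

For case (a) we quote L\"ubeck \cite[Theorems 4.4 and 5.1]{Lubeck}. Up to graph automorphisms, the restricted modules with $13\leqs\dim M(\l)<D$ are the natural modules of classical groups and those in the following list:
\begin{equation}\label{e:list}
\begin{array}{llll}\hline
X & \text{not self-dual} & \l\text{ a root} & \text{self-dual, no zero weight}\\ \hline
A_r & \l_2,\ 2\l_1,\ \l_3\ (r=6,7) & \l_1+\l_r & \l_3\ (r=5)\\
B_r & & \l_2 & \l_r\ (r=4,5,6)\\
C_r,\ p\geqs3 & & \l_2,\ 2\l_1 & \l_3\ (r=3)\\
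C_r,\ p=2 & & \l_2 & \l_r\ (r=4,5,6)\\
D_r & \l_{r-1}\ (r=5,7) & \l_2 & \l_5\ (r=6)\\
G_2 & & \l_2\ (p\ne3) & \\
F_4 & & \l_4,\ \l_1\ (p\geqs3) & \\
E_6 & \l_1 & \l_2 & \\
E_7 & & \l_1 & \l_7\\
E_8 & & \l_8 & \\ \hline
\end{array}
\end{equation}
The weight $2\l_1$ requires $p\geqs3$, and the same source gives the dimensions in Table \ref{tab:2}. These are the familiar modules of dimension at most $\dim X$ (compare \cite{GG}). Natural modules are excluded because $H_0\not\cong G_0$.

\begin{prop}\label{p:type}
In case {\rm (b)}, $G_0$ is orthogonal if $L$ is symplectic. Otherwise it is linear for $W\otimes W^{(q)}$ and unitary for $W\otimes(W^*)^{(q)}$. In case {\rm (a)}, the following hold.
\begin{itemize}
\item[(i)] We have $q=t$, except that $q=t^2$ for the half-spin modules of $\PO_{12}^-(t)$.
\item[(ii)] If $V$ is not self-dual, then $G_0$ is linear for untwisted $H_0$ and unitary for twisted $H_0$.
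\item[(iii)] If $V$ is self-dual and $p\geqs3$, then $G_0$ is symplectic precisely when $\l$ is in the last column of \eqref{e:list} and $X\ne B_4$.
\item[(iv)] If $V$ is self-dual and $p=2$, then $G_0$ is symplectic precisely when $\l$ is a root and $X$ is $E_7$, or $A_{m-1}$, $C_m$ or $D_m$ with $m\equiv2\pmod4$.
\end{itemize}
\end{prop}

\begin{proof}
A tensor product of two symplectic modules is orthogonal \cite[Section 4.4]{KL}. The other claims for (b) follow from Lemma \ref{l:field}. So do (i) and (ii), since $e$ divides $f$ and $V^{(t)}\cong M(\tau\l)$. For odd $p$, a self-dual module $M(\l)$ is symplectic exactly when $\sum_{\alpha>0}\langle\l,\alpha^\vee\rangle$ is odd \cite[Lemma 79]{St}. This gives (iii); the parities are listed in \cite[Table 2.1]{Kor}.

Now let $p=2$. By \cite[Proposition 2.2, Theorems 4.2 and 5.1, Section 6]{Kor}, the modules named in (iv) are exactly the self-dual ones in \eqref{e:list} on which $X$ fixes no nondegenerate quadratic form. We must check that the finite group $L$ fixes none either.

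In the classical cases, let $W$ be the natural module, and put $N=W\otimes W^*$ in type $A$ and $N=\Lambda^2W$ in types $C$ and $D$. Then $N$ is self-dual, its $L$-fixed vectors form a line $\langle z\rangle$ by Schur's lemma, and $V=z^\perp/\langle z\rangle$. The Weyl module $z^\perp$ for ${\rm SL}(W)$ or $\Sp(W)$ has an invariant quadratic form $Q$ with $Q(z)\ne0$, whose polarisation induces the form on $V$ (see \cite{GN} or \cite[Proposition 2.2]{Kor}). A nondegenerate $L$-invariant quadratic form on $V$, suitably scaled, would differ from $Q$ by the square of a nonzero invariant linear form on $z^\perp$. This is a nonzero fixed vector in $N/\langle z\rangle$. As $L$ is perfect, it lifts to a fixed vector outside $\langle z\rangle$, which is impossible.

For $E_7$, the module $V$ is the Lie algebra modulo its centre. The Levi subalgebra $\mathfrak{sl}_6$ on the nodes $2,4,5,6,7$ has the same centre. So the module just treated for ${\rm SL}_6(q)$ is a nondegenerate subspace of $V$, and the result follows by restriction.
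\end{proof}

\begin{proof}[Proof of Theorem \ref{t:def}]
We compare Propositions \ref{p:key} and \ref{p:type} and the list \eqref{e:list} with Table \ref{tab:2}.

\medskip\noindent\emph{Step 1. Overgroups.} The candidates absent from the table are the following, where $p=2$ in all but the first line:
\[
\begin{array}{lll}\hline
H_0 & K & \text{Module for }K\\ \hline
\O_{11}(q)\ (p\geqs3),\ \Sp_{10}(q)\ (p=2),\ \PO_{12}^-(q^{1/2}) & \PO_{12}^+(q) & M(\l_5),\ n=32\\
\O_d^\eta(q),\ d\geqs8,\ (d,\eta)\ne(8,+) & \Sp_d(q) & M(\l_2)\\
\Sp_4(q^2) & \Sp_8(q) & M(\l_4),\ n=16\\
G_2(q) & \Sp_6(q) & M(\l_2),\ n=14\\
\O_8^+(q),\ {}^3D_4(q),\ {}^2F_4(q) & F_4(q) & M(\l_4),\ n=26\\ \hline
\end{array}
\]
The embeddings $H_0<K$ are the standard ones, with $D_4<F_4$ generated by short root subgroups. Comparing highest weights and dimensions shows that the module for $K$ restricts to $V$, up to an automorphism of $L$. It is written over $\F_q$ and has the same type of form as $V$, by the criteria in Proposition \ref{p:type}. So $K<G_0$.

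Inner, diagonal and field automorphisms of $K$ are admissible, and we claim that their products induce every admissible automorphism of $H_0$. In the first three lines, $H_0$ is the socle of a geometric subgroup of $K$, and the claim follows from the normalisers in \cite[Sections 4.1, 4.3, 4.5, 4.8]{KL}. Note here that the exceptional graph automorphisms of $\Sp_4(q^2)$ are not admissible. The outer automorphisms of $G_2(q)$ and ${}^2F_4(q)$ are field automorphisms, and these extend. Finally, $F_4(q)$ contains $\O_8^+(q).S_3$ and ${}^3D_4(q).3$ in classes stable under field automorphisms \cite[Table 5.1]{LSS}. Their normalisers in $F_4(q).f$ have order $|\Aut(H_0)|$ and act faithfully on $H_0$. This proves the claim, and Lemma \ref{l:over} excludes all five lines.

\medskip\noindent\emph{Step 2. Signs.} Suppose that $G_0$ is orthogonal and $\l$ is in the last column of \eqref{e:list}. Choose a $\tau$-invariant cocharacter that vanishes on no weight of $V$. A generic one will do if $\tau=1$. For $\UU_6(q)$, the sum of the positive coroots is odd on every weight. The weight spaces on which the cocharacter is positive span a totally singular subspace of dimension $n/2$. It is defined over $\F_q$, because the Frobenius map of $V$ permutes the weight spaces according to $\tau$. Hence $\e=+$.

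For the adjoint module of $G_2(q)$ with $p\geqs5$, the nonzero weight spaces likewise span a space of plus type. The zero weight space is a plane of determinant $3$ modulo squares. So $\e=+$ if and only if $-3$ is a square in $\F_q$, that is, $q\equiv1\pmod3$.

\medskip\noindent\emph{Step 3. The condition $|G:G_0|>2$.} Let $H_0=\O_d(q)$ with $dq$ odd, and let $V=\Lambda^2W$, where the natural module $W$ has determinant $\Delta$. We carry out the spinor norm calculation mentioned in \cite{BW}. Nontrivial field automorphisms move $V$, so $H\cap G_0\leqs{\rm SO}(W)$.

The reflection in $w\in W$ acts on $V$ with $(-1)$-eigenspace $w\wedge w^\perp$. This space has even dimension and determinant $\Delta\cdot(w,w)$ modulo squares. It follows that the map ${\rm SO}(W)\to{\rm SO}(V)$ preserves spinor norms. Moreover, $V$ has square determinant $\Delta^{d-1}$, so $-1\in\O(V)$ if $n$ is even, while $-1\notin{\rm SO}(V)$ if $n$ is odd. Therefore $H\cap G_0=H_0$, and
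\[
q^n\leqs|H|=|G:G_0||H_0|<\tfrac12|G:G_0|\,q^n.
\]
Thus $|G:G_0|>2$, which was the last condition to be verified.
\end{proof}

Theorem \ref{t:main} now follows from Proposition \ref{p:small} and Theorems \ref{t:nondef} and \ref{t:def}.

\end{document}
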